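# A short proof of the universality of the Basilica

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Mj and Mukherjee proved that the Julia set of $z^2-\frac34$ is quasiconformally equivalent to every polynomial fat Basilica, and to the limit set of every geometrically finite Bers boundary group of a compact surface. We give a short geometric proof of their two main theorems, including the non-equivalence statements. It uses right-angled hexagons, Koebe's theorem, and the pasting of quasiconformal maps along curves.

## 1. Introduction

Let $Q(z)=z^2-\frac34$. Call two compact sets *equivalent* if a quasiconformal homeomorphism of $\widehat{\mathbb C}$ carries one onto the other.

A *fat Basilica* is a compact set $K\subset\mathbb C$ homeomorphic to $J(Q)$ whose bounded complementary components are quasidisks that touch only tangentially. Tangency means that, for every $\theta<\pi$, the two components contain opposite sectors of angle $\theta$ near the common point. For Julia sets we allow a Möbius change of coordinate.

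We prove the two main theorems of [LMM].

**Theorem A.** *Let $G$ be a non-elementary geometrically finite Kleinian group whose domain of discontinuity has a simply connected invariant component $\Omega$. Either $G$ is quasi-Fuchsian and its limit set $\Lambda$ is a quasicircle, or $G$ is a Bers boundary group. In the second case:*

1. *if $\Omega/G$ is compact, then $\Lambda$ is equivalent to $J(Q)$;*
2. *if $\Omega/G$ is not compact, then $\Lambda$ is not equivalent to the Julia set of any rational map.*

**Theorem B.** *A fat Basilica Julia set of a rational map is equivalent to $J(Q)$ if and only if its non-Jordan Fatou component is attracting or superattracting. In particular, every fat Basilica Julia set of a polynomial is equivalent to $J(Q)$.*

The initial dichotomy in Theorem A is classical [Ma1, Ab]. The content is in (1) and (2).

### Previous work

The only earlier proof I know is the original one [LMM, §§2–6]. It builds puzzles and piecewise conformal Markov maps on both sets, and modifies the polynomial model until its one-sided multipliers agree. It then applies a quasisymmetric conjugacy theorem for circle maps with parabolic points, adapted from [LMMN, LN1]. Finally it uses the conformal removability of $J(Q)$, which [LMMN] proves by David surgery.

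Two later papers are related. Haïssinsky and Luo [HL] prove universality, relative to parabolic points, for all carpet-free geometrically finite limit sets. Their theorem compares limit sets with limit sets. Luo and Ntalampekos [LN2] determine when the Fatou components of a geometrically finite map are quasidisks, and when they can be made round simultaneously.

### What is new

We replace the machinery of [LMM] by a criterion that involves no dynamics (Theorem C in §4). Each contact point of a Basilica is the common endpoint of the two ends of a hyperbolic geodesic in the outer component. We match these geodesics for two Basilicas by a bi-Lipschitz map of the hyperbolic plane. A pasting argument shows that *every* such map extends quasiconformally to the sphere.

No Markov maps, multiplier matching, circle conjugacy theorem or removability theorem for fractal sets is needed. We use no result of [LMM], [HL] or [LN2].

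Several ideas are borrowed. Lemma 3 and its method are a version of Behrstock and Neumann's theorem on fattened trees [BN, Theorem 1.2]; we include a proof. The geodesic loops come from Maskit's decomposition of B-groups [Ma1]. Distinguishing sets by magnifying them at parabolic points follows [Mc, LMM]. The tree argument in Lemma 8(d) follows [LZ, LMM].

## 2. Classical tools

The symbols $\asymp$ and $\lesssim$ denote comparison up to constant factors, and $\rho$ denotes hyperbolic distance. An *$M$-quasidisk* is the image of a disk under an $M$-quasiconformal map of $\widehat{\mathbb C}$. The following facts are quantitative [LV, Tu].

* **(Q1)** A homeomorphism that is $M$-quasiconformal off an analytic arc, or off a point, is $M$-quasiconformal. A sequence of $M$-quasiconformal maps of $\widehat{\mathbb C}$ that agree at three points has an $M$-quasiconformal subsequential limit.
* **(Q2)** A Jordan curve in $\mathbb C$ bounds a quasidisk if and only if any two of its points $x,y$ bound a subarc of diameter $\lesssim|x-y|$. A quasiconformal map between quasidisks extends quasiconformally to $\widehat{\mathbb C}$.
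* **(Q3)** A bi-Lipschitz embedding $\mathbb R\to\mathbb C$ extends to a quasiconformal map of $\widehat{\mathbb C}$.

We use Koebe's theorem in two forms. If $E$ is a compact subset of a domain $V$ and $z_0\in E$, then all univalent maps $g:V\to\mathbb C$ satisfy
$$|g(z)-g(z')|\asymp|g'(z_0)|\,|z-z'|\qquad(z,z'\in E).\tag{1}$$
If $W\subsetneq\mathbb C$ is a simply connected domain, $\delta(w)=\operatorname{dist}(w,\partial W)$ and $\rho(w,w')\le A$, then
$$\delta(w')\asymp\delta(w),\qquad |w-w'|\asymp\delta(w)\rho(w,w'),\tag{2}$$
with constants depending only on $A$.

From dynamics we use the textbook results in [Mi]: Sullivan's theorem, the classification of periodic Fatou components and their relation to critical orbits, Böttcher coordinates, and the flower theorem.

By the flower theorem, each attracting direction at a parabolic periodic point $p$ lies in its own periodic Fatou component, which we call a *basin at $p$*. Outside any sectors around the repelling directions, all points close enough to $p$ lie in these basins. An orbit that converges to the cycle of $p$ without landing on it lies in the Fatou set.

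Other classical facts are stated where they are used.

## 3. Nets of geodesics

A *net* is a family of complete geodesics in $\mathbb H^2$, called *leaves*, for which there are $\varepsilon,R>0$ such that:

* distinct leaves are at distance at least $\varepsilon$;
* every point is at distance less than $R$ from some leaf.

A *gap* is the closure of a component of the complement of the leaves. Gaps are convex. They are the vertices of a tree whose edges are the leaves.

**Proposition 1.** *Given two nets, some orientation-preserving bi-Lipschitz homeomorphism of $\mathbb H^2$ carries the leaves of the first onto the leaves of the second.*

Use the same $\varepsilon,R$ for both nets. In this section, "bounded" and "uniformly" mean in terms of $\varepsilon$ and $R$.

A *rung* of a gap $P$ is the common perpendicular of two boundary leaves. Any three boundary leaves span a right-angled hexagon in $P$, whose sides are alternately rungs and segments of leaves. The hexagon is determined by its three rung lengths and depends continuously on them [Bu, Ch. 2].

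Hexagons with rung lengths in $[\varepsilon,C]$ therefore form a compact family. Any two are related by a bi-Lipschitz map, with constant depending only on $\varepsilon$ and $C$, that realizes a prescribed cyclic matching of the rungs and has constant speed on each side. To obtain it, cone the boundary map from interior points.

**Lemma 2.** *Every gap $P$ is tiled by hexagons with rungs of length at most $4R$, glued along rungs in the pattern of the trivalent tree.*

*Proof.* Move perpendicularly from a boundary leaf into $P$, stopping at distance $R$ or on meeting another leaf. A leaf nearest to the endpoint is a different boundary leaf. So some rung has length at most $2R$.

Now let $r$ be a rung of length at most $4R$ joining leaves $a$ and $b$, and choose a side of it. Move a point $x$ from the midpoint $m$ of $r$ perpendicularly into that side. By symmetry $\rho(x,a)=\rho(x,b)>0$. Stop when $x$ first meets a leaf or when $\min(\rho(x,m),\rho(x,a))=R$. In either case $\rho(x,a)\le3R$.

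Let $c$ be a leaf nearest to $x$. It bounds $P$, and $\rho(x,c)<R$. By the stopping rule, $c$ differs from $a$ and $b$ and lies on the chosen side. Thus $a,b,c$ span a hexagon on that side of $r$, with all rungs of length at most $4R$.

Do this on both sides of the first rung, and then repeatedly across each new rung. Rungs separate $P$, so the hexagons have disjoint interiors. They have area $\pi$ and bounded diameter, so they form a locally finite family. Their union is therefore closed in $P$. It is also open in $P$, because every rung has a hexagon on each side. ∎

Let $L$ bound the ratio of any two side lengths of hexagons with rung lengths in $[\varepsilon,4R]$.

**Lemma 3.** *Let $P,P'$ be gaps of the two nets, with boundary leaves $\ell,\ell'$. Let $u:\ell\to\ell'$ be an $L$-bi-Lipschitz homeomorphism respecting the boundary orientations. Then $u$ extends to a uniformly bi-Lipschitz homeomorphism $P\to P'$ that is $L$-bi-Lipschitz on every boundary leaf.*

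*Proof.* Tile both gaps by Lemma 2. Choose a bi-infinite increasing sequence of feet of rungs $x_k\in\ell$, and let $x_k'\in\ell'$ be a foot nearest to $u(x_k)$. Take the spacing of the $x_k$ bounded, but large enough that the $x'_k$ are strictly increasing.

Two adjacent hexagons form a right-angled octagon with sides on four leaves. We can *flip* their common rung, replacing it by the rung between the other two leaves. For each $k$, flip in turn all the rungs with a foot strictly between $x_k$ and $x_{k+1}$. This retiles a polygon made of boundedly many hexagons, so the new rungs have bounded length. The only feet left on $\ell$ are the $x_k$. Do the same in $P'$.

Match the hexagon on $[x_0,x_1]$ with the hexagon on $[x'_0,x'_1]$, and propagate the matching across rungs. The hexagon maps combine into a uniformly bi-Lipschitz homeomorphism $F:P\to P'$ with $F(x_k)=x'_k$.

On each boundary leaf $a$, the map $F$ is within bounded distance of an $L$-bi-Lipschitz homeomorphism $u_a:a\to F(a)$. For $a=\ell$, take $u_a=u$. Any other leaf $a$ has only one common perpendicular with $\ell$, so it meets at most two of the retiled polygons. The same holds for $F(a)$. Hence $F|_a$ has slope in $[1/L,L]$ except on boundedly many hexagon sides. Reset the slope to $1$ on those sides to obtain $u_a$.

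The maps $v_a=F^{-1}\circ u_a$ are increasing, uniformly bi-Lipschitz, and move points a bounded distance. The collars of width $\varepsilon/3$ along the boundary leaves are disjoint. Give the collar of $a$ coordinates $(s,t)$, where $s$ is arclength along $a$ and $t\varepsilon/3$ is distance from $a$. Precompose $F$ on this collar with
$$(s,t)\mapsto\big((1-t)v_a(s)+ts,\ t\big),\qquad 0\le t\le1.$$
These maps are uniformly bi-Lipschitz and are the identity at $t=1$. The corrected map equals $u_a$ on each $a$. ∎

*Proof of Proposition 1.* Start with an isometry between two leaves. Extend it gap by gap over the tree of gaps, using Lemma 3. The constant on each new leaf is again $L$, so the constants do not accumulate. ∎

## 4. The geometric criterion

Call a set $E$ *thin at $x$* if the disks contained in $E\cap B(x,r)$ have radius $o(r)$ as $r\to0$. Quasiconformal maps are locally quasisymmetric, so they preserve thinness. In particular, **a quasidisk is not thin at any boundary point.** If $f$ is nonconstant and holomorphic and $E$ is not thin at $f(x)$, then $f^{-1}(E)$ is not thin at $x$. This follows from the local form $z\mapsto z^k$.

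**Definition.** A *cactus* is the boundary $K$ of a simply connected hyperbolic domain $\Omega\subset\widehat{\mathbb C}$ with the following properties.

* **(C1)** A Riemann map $\phi:\mathbb D\to\Omega$ extends continuously to $\overline{\mathbb D}$ and is at most two-to-one. The points with two preimages, called *pinch points*, are dense in $K$.
* **(C2)** The other components of $\widehat{\mathbb C}\setminus K$, called *bulbs*, are quasidisks.
* **(C3)** Each pinch point $x$ lies on the boundaries of two bulbs, and the complement of their union is thin at $x$.
* **(C4)** The graph whose vertices are the bulbs and whose edges are the pinch points is connected.

By (C2) and (C3), no third bulb has a given pinch point on its boundary. The domain $\Omega$ is the only non-Jordan complementary component. A quasiconformal image of a cactus is a cactus, with corresponding bulbs and pinch points.

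The *leaf* $\ell_x$ of a pinch point $x$ is the geodesic of $\Omega$ joining its two preimages. Its closure $\bar\ell_x=\ell_x\cup\{x\}$ is a Jordan curve, which we call a *loop*. Gaps in $\Omega$ are defined as in §3.

**Lemma 4.** *Let $K$ be a cactus.*

(a) *The loop $\bar\ell_x$ separates the two bulbs at $x$, and the graph in (C4) is a tree.*

(b) *The leaves are disjoint and locally finite in $\Omega$.*

(c) *Let $P$ be a gap. For each boundary leaf $\ell$, let $B_\ell$ be the component of $\widehat{\mathbb C}\setminus\bar\ell$ that misses $P$. Then $P^*=P\cup\bigcup_\ell B_\ell$ equals $\widehat{\mathbb C}\setminus\overline D$ for some bulb $D$.*

*Proof.* (a) The two open arcs of $\partial\mathbb D\setminus\phi^{-1}(x)$ map to opposite sides of the loop. So both sides contain pinch points, and hence bulbs. A path in the graph can change sides only through the edge $x$. Together with (C4), this proves both assertions.

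(b) If two leaves met, their loops would meet exactly once, transversally. This is impossible on the sphere.

If local finiteness failed, distinct leaves $\ell_n$ would converge to a geodesic. By continuity of $\phi$, that geodesic is a leaf $\ell_x$, and the loops $\bar\ell_n$ converge uniformly to $\bar\ell_x$ as parametrized curves. By (a), they eventually separate the bulbs $D_1,D_2$ at $x$. But they miss the connected set $D_1\cup\{x\}\cup D_2$.

(c) Choose a boundary leaf $\ell_x$ of $P$, and let $D$ be the bulb at $x$ on the same side as $P$. The connected set $\operatorname{int}P\cup\bar\ell_x\cup D$ misses every other loop. So $D$ and $\operatorname{int}P$ lie on the same side of every loop, and the open set $P^*$ misses $\overline D$.

The set $P^*$ contains $\Omega$. It also contains the far side of every loop, since that side lies in some $B_\ell$. It remains to separate each $z\notin\Omega\cup\overline D$ from $D$ by a loop.

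Such a point $z$ lies in a connected set $E$ that misses $\Omega\cup\overline D$ and contains a bulb $D'$. Indeed, if $z$ is in a bulb, take that bulb. Otherwise take a small connected neighborhood of $z$ in the locally connected set $K$, and add a bulb at one of its pinch points. The first edge of the path from $D$ to $D'$ gives a loop that misses $E$ and separates $D'$ from $D$. ∎

Call a cactus *uniform* if, for some $M$:

* **(U1)** its leaves form a net in $\Omega$;
* **(U2)** every parametrization $\gamma:\mathbb R\to\ell$ of a leaf by hyperbolic arclength extends to an $M$-quasiconformal map of $\widehat{\mathbb C}$;
* **(U3)** every bulb is an $M$-quasidisk.

**Theorem C.** *Any two uniform cacti are equivalent.*

This follows from Proposition 1 and the next proposition.

**Proposition 5.** *Let $\partial\Omega$ and $\partial\Omega'$ be uniform cacti. Let $h:\Omega\to\Omega'$ be an orientation-preserving homeomorphism that is bi-Lipschitz in the hyperbolic metrics and carries the leaves onto the leaves. Then $h$ extends to a quasiconformal map of $\widehat{\mathbb C}$.*

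*Proof.* *One leaf.* For suitable arclength parametrizations of a leaf $\ell$ and its image, $h|_\ell=\gamma_2\circ u\circ\gamma_1^{-1}$, where $u:\mathbb R\to\mathbb R$ is increasing and uniformly bi-Lipschitz. Extend $u$ by $x+iy\mapsto u(x)+iy$, and extend $\gamma_1,\gamma_2$ by (U2). This gives a uniformly quasiconformal map $H_\ell$ of the sphere that agrees with $h$ on $\ell$.

*One gap.* Given a gap $P$, use $h$ on $P$ and $H_\ell$ on each $B_\ell$. These maps preserve orientation and agree on the leaves, so they form a homeomorphism $P^*\to h(P)^*$. It is uniformly quasiconformal by (Q1). By Lemma 4(c) and (U3), its domain and range are $M$-quasidisks. By (Q2), it extends to an $M_1$-quasiconformal map $H_P$ of the sphere, with $M_1$ independent of $P$.

*All gaps.* List the gaps as $P_0,P_1,\dots$ so that each $P_n$ with $n\ge1$ meets an earlier gap along a leaf $\ell_n$. Put $\Phi_0=H_{P_0}$. Let $\Phi_n$ equal $H_{P_n}$ on the side of $\bar\ell_n$ containing $\operatorname{int}P_n$, and $\Phi_{n-1}$ elsewhere.

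Inductively, the two maps being pasted preserve orientation and agree on $\bar\ell_n$. So $\Phi_n$ is a homeomorphism that equals $h$ on $P_0\cup\dots\cup P_n$. It is $M_1$-quasiconformal by (Q1). A subsequential limit of the $\Phi_n$ is the required extension. ∎

The rest of the paper checks the definitions for the sets in Theorems A and B. For the non-equivalence statements we need one invariant. Call $x\in K$ *flat* if the complement of some finite union of components of $\widehat{\mathbb C}\setminus K$ is thin at $x$. Pinch points are flat, and quasiconformal maps preserve flatness.

## 5. Fat Basilicas are cacti

The topology of $J(Q)$ is classical [DH]. The set is connected and locally connected, and the bounded Fatou components are Jordan domains. Its cut points are the iterated preimages of $-\frac12$. These are also the points where two bounded components touch, and each cuts $J(Q)$ into two pieces. They are dense in $J(Q)$ and in the boundary of each bounded component. Any two bounded components are joined by a finite chain of touching ones.

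**Lemma 6.** *Every fat Basilica $K$ is a cactus.*

*Proof.* Let $\Omega$ be the complementary component containing $\infty$. Suppose a cut point $x$ is not in $\partial\Omega$, and split $K\setminus\{x\}$ into two nonempty relatively open sets. For each complementary component $V$, the set $\partial V\setminus\{x\}$ is connected, so it lies in one of the two. Adding each $V$ to the corresponding set splits $\widehat{\mathbb C}\setminus\{x\}$ into two open sets, which is impossible. Since cut points are dense, $K=\partial\Omega$.

It follows that the Jordan curves in $K$ are exactly the boundaries of its bounded complementary components. A homeomorphism $J(Q)\to K$ therefore matches these boundaries. The Riemann map of $\Omega$ extends continuously, and the number of preimages of $x$ equals the number of components of $K\setminus\{x\}$ [Po, Ch. 2]. So (C1) and (C4) follow from the topology of $J(Q)$. Fatness gives (C2) and (C3). ∎

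**Lemma 7.** *$J(Q)$ is a fat Basilica.*

This is known (see [LN2]); here is a direct proof.

*Proof.* Put $F=Q\circ Q$ and $p=-\frac12$. Then $F(p+u)=p+u-2u^3+u^4$. The flower theorem gives tangency at $p$, and hence at its preimages. The closure of each bounded component maps bi-Lipschitzly, under an iterate of $Q$, onto the closure of the component containing $0$. So it suffices to check the condition in (Q2) for the boundary $C$ of that component.

The curve $C$ is invariant under $F$ and under complex conjugation. Its two branches at $p$ are therefore tangent to the two repelling directions $\pm i$. Near $p$, each branch is a union of consecutive arcs $F^{-n}(I)$, on which $z-p\sim\pm i/(2\sqrt n)$ uniformly. Thus $C$ has a parametrization near $p$ of the form
$$s\mapsto p+is+o(s).\tag{3}$$

For an arc $A\subset C$, let $\kappa(A)$ be its diameter divided by the distance between its endpoints. It suffices to bound $\kappa$ on arcs with $\operatorname{diam}A\le\frac12\operatorname{diam}C$. Fix a small $\eta>0$, and call $A$ *short* if $\operatorname{diam}A\le\eta\operatorname{dist}(A,p)$.

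Suppose $\kappa(A_n)\to\infty$ along arcs that are not short. Their endpoints approach each other, so $\operatorname{diam}A_n\to0$. Also $\max_{A_n}|z-p|\le(1+1/\eta)\operatorname{diam}A_n$. Then (3) gives $\kappa(A_n)\to1$, a contradiction.

The critical orbit is real and accumulates only at $p$, so its distance from $z\in C$ is $\gtrsim|z-p|$. For small $\eta$, each short arc therefore lies in a disk whose double misses that orbit. Moreover $F$ is uniformly bi-Lipschitz on short arcs, and their images have diameter at most $\frac12\operatorname{diam}C$.

Given a short arc $A$, let $n$ be least such that $F^n(A)$ is not short. It exists because $A$ contains a preimage of $p$. Applying (1) to a branch of $F^{-(n-1)}$ gives $\kappa(A)\asymp\kappa(F^{n-1}A)\asymp\kappa(F^nA)$, which is bounded. ∎

## 6. Rational maps

For a rational map $f$, let $\Pi$ be its finite set of parabolic periodic points. Let $Z$ be the closure of the forward orbits of its critical values.

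**Lemma 8.** *Suppose $K=J(f)$ is a cactus.*

(a) *$f^{-1}(\Omega)=\Omega$.*

(b) *$K$ contains no critical point, and $x$ is a pinch point if and only if $f(x)$ is. Moreover $Z\cap K=\Pi$, and there are no rotation domains.*

(c) *Every point of $\Pi$ is flat, and every flat point is eventually mapped into $\Pi$.*

(d) *A flat point on the boundary of a bulb is a pinch point.*

*Proof.* (a) Suppose a bulb $D$ maps onto $\Omega$. Then $f(\partial D)=K$, so some noncritical $x\in\partial D$ maps to a pinch point. But $\Omega$ is thin at $f(x)$ and $D$ is not thin at $x$. So bulbs map to bulbs, which gives (a).

(b) An *access* to $x$ from a Fatou component is a point of $\partial\mathbb D$ sent to $x$ by the Riemann map of that component. In Riemann coordinates $f$ is a finite Blaschke product, so it is locally injective along $\partial\mathbb D$. If $f$ has local degree $k$ at $x$, a short radial arc ending at $f(x)$ has exactly $k$ lifts ending at $x$. Hence $f$ maps the accesses to $x$ onto the accesses to $f(x)$ in a $k$-to-one way.

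Suppose $k\ge2$. Counting accesses from $\Omega$ shows that $k=2$ and that $x$ is a pinch point. Its two bulbs $D_1,D_2$ must then map to a single bulb $D$. The quasidisk $\widehat{\mathbb C}\setminus\overline D$ is not thin at $f(x)$, so its preimage is not thin at $x$. That preimage misses $D_1\cup D_2$, contradicting (C3).

So $k=1$, and counting accesses gives the statement about pinch points. All critical orbits lie in the Fatou set, so they accumulate on $K$ exactly at $\Pi$. A rotation domain would have its whole boundary in $Z$, so there is none.

(c) The first assertion is the flower theorem. For the second, place a critical value at $\infty$, and suppose the orbit of $x\in K$ avoids $\Pi$. It cannot converge to a parabolic cycle, so a subsequence $f^{n_j}(x)$ converges to some $y\in K\setminus Z$.

Take a small disk $V$ centered at $y$ whose double $2V$ misses $Z$. Let $g_j$ be the branch of $f^{-n_j}$ on $2V$ sending $f^{n_j}(x)$ to $x$. Then $r_j=|g_j'(y)|\to0$. Otherwise infinitely many iterates would map a fixed neighborhood of $x$ into $V$, whereas all high iterates of that neighborhood cover $K$.

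The disk $V$ contains infinitely many pinch points, so it meets infinitely many bulbs. Given $m$, fix $m+1$ disks in $V$ lying in distinct bulbs. Their images under $g_j$ lie in distinct Fatou components. By (1), these images lie within $O(r_j)$ of $x$ and contain disks of radius $\asymp r_j$. Any $m$ components miss one of these images, so $x$ is not flat.

(d) By (a)–(c), it suffices to treat a point $p\in\Pi$ on the boundary of a bulb $D$. Since $D$ is not thin at $p$, it is a basin at $p$, and in particular it is periodic.

By (b) and (c), some pinch point lies in $\Pi$, and its two bulbs are likewise periodic. So there is a periodic bulb $D'\ne D$. By (b), $f$ acts on the tree of bulbs and sends edges to edges. An iterate fixing $D$ and $D'$ fixes the path between them, and so fixes a pinch point $x\in\partial D$.

By (c), $x\in\Pi$, so $D$ is also a basin at $x$. Under a suitable iterate, orbits in $D$ converge to both $p$ and $x$. Hence $p=x$. ∎

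**Proposition 9.** *If the Julia set of a polynomial $f$ is a cactus, then it is uniform.*

*Proof.* The basin of infinity has boundary $K$, so it is $\Omega$. All parabolic basins are therefore bulbs, and $\Pi$ consists of pinch points by Lemma 8.

Pass to an iterate so that every $p\in\Pi$ is fixed with multiplier $1$ and both points of $\phi^{-1}(p)$ are fixed. Choose $\phi$ with $f(\phi(\zeta))=\phi(\zeta^d)$. The *generation* of a pinch point $x$, or of its leaf, is the least $n$ with $f^n(x)\in\Pi$. Constants below depend only on $f$.

**(U3).** Only finitely many bulbs have closure meeting $Z$, and every bulb eventually maps to one of them. Stop one step before this first happens. Every other bulb is then $g(D)$, where $D$ belongs to a finite list of bulbs with $\overline D\cap Z=\emptyset$, and $g$ is an inverse branch of an iterate. Each such $g$ is univalent on a fixed Jordan neighborhood of $\overline D$. Now apply (1) and (Q2).

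**(U1).** View the leaves in $\mathbb D$. Let $|\ell|$ be the distance between the endpoints of $\ell$ in $\partial\mathbb D=\mathbb R/\mathbb Z$. We claim that
$$|\ell|\asymp d^{-n}\quad\text{for leaves of generation }n.\tag{4}$$
The endpoints of leaves of generation at most $n$ are multiples of $1/((d-1)d^n)$, which gives the lower bound. By local finiteness, there is $n_0$ such that leaves of generation $n>n_0$ have $|\ell|<1/(2d)$. For these, $|\ell_{f(x)}|=d\,|\ell_x|$. Hence $|\ell|\le d^{n_0-n}$.

Take distinct leaves $\ell,\ell'$ of generations $n\ge n'$, with endpoints $a,b$ and $a',b'$, in the cyclic order $a,b,a',b'$. Both $|b-a'|$ and $|a-b'|$ are $\gtrsim d^{-n}\asymp|a-b|$. By the triangle inequality, the larger of the two is $\gtrsim|a'-b'|$. Therefore
$$\sinh^2\frac{\rho(\ell,\ell')}2=\frac{|b-a'|\,|a-b'|}{|a-b|\,|a'-b'|}\gtrsim1.$$

Parametrize a leaf $\ell$ with endpoints $b_\pm$ by arclength, with $\gamma(0)$ nearest to the origin. Elementary geometry gives
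$$|\gamma(\pm t)-b_\pm|\asymp1-|\gamma(\pm t)|\asymp|\ell|e^{-t}\qquad(t\ge0).\tag{5}$$
Given $\zeta\in\mathbb D$, choose $n\ge0$ with $1-|\zeta|\asymp d^{-n}$. Some $d^n$-th root of a point of $\phi^{-1}(\Pi)$ lies within $O(d^{-n})$ of $\zeta$. It is an endpoint of a leaf of generation at most $n$. By (4) and (5), this leaf passes within bounded hyperbolic distance of $\zeta$.

**(U2).** We compare each leaf with the quasiconformal radial stretch $\sigma(z)=z/\sqrt{1+|z|}$. For real $s,t$,
$$|\sigma(s)-\sigma(t)|\asymp\frac{|s-t|}{\sqrt{1+|s|+|t|}}.\tag{6}$$

*Step 1: at a parabolic point.* Let $p\in\Pi$. Choose a small disk $V$ centered at $p$. For each preimage $y\ne p$ of $p$ we have $y\notin Z$. So we may assume that the branch of $f^{-1}$ sending $p$ to $y$ is defined on $2V$ and has image missing $Z$.

The basins at $p$ are exactly its two bulbs, so $f(z)=z+c(z-p)^3+\cdots$ with $c\ne0$. An external ray lands through each repelling petal [Mi, §18]. Thus the two rays landing at $p$ arrive from opposite directions.

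Write $\phi^{-1}(p)=\{a_+,a_-\}$. Put
$$z_j=\phi\big(a_\pm\exp(-\lambda d^{-|j|})\big),\qquad j\in\mathbb Z,$$
using $a_+$ for $j\ge0$ and $a_-$ for $j<0$. Fix $\lambda>0$ so small that the two ray tails through these points lie in $V$. The $z_j$ form two backward orbits converging to $p$.

In the coordinate $w=(2c)^{-1/2}/(z-p)$, the local inverse of $f$ is $w\mapsto w+\frac1{2w}+O(w^{-2})$. So the coordinates $w_j$ of the $z_j$ satisfy $w_j^2\sim|j|$. With the right choice of square root, $w_j\sim\operatorname{sgn}(j)\sqrt{|j|}$, and
$$w_{j+1}-w_j\sim\frac1{2\sqrt{|j|}}\sim\sigma(j+1)-\sigma(j)\qquad(|j|\to\infty).$$
Summing gives $|w_j-w_k|\asymp|\sigma(j)-\sigma(k)|$ for all but finitely many pairs. Since the $w_j$ are distinct, this holds for all pairs.

*Step 2: pulling back.* Let $x$ have generation $n$, with $f^n(x)=p$. By the choice of $V$, there is a branch $g$ of $f^{-n}$ on $2V$ with $g(p)=x$. Put
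$$\mu(z)=\frac{g'(p)}{z-x},\qquad W=\mu(\Omega)\subset\mathbb C,\qquad u_j=\mu(g(z_j)).$$
By (1),
$$|u_j-u_k|\asymp\frac{|z_j-z_k|}{|z_j-p|\,|z_k-p|}\asymp|\sigma(j)-\sigma(k)|.\tag{7}$$

We have $g(z_j)=\phi(b_\pm\exp(-\lambda d^{-n-|j|}))$, where $b_\pm$ are the endpoints of $\ell_x$. Let $\gamma$ parametrize this leaf as in (5), and put $\Gamma(t)=\mu\circ\phi\circ\gamma(t\log d)$. By (4) and (5), $\rho(u_j,\Gamma(j))\le A$ in $W$, for a constant $A$.

*Step 3: interpolation.* Fix an integer $N$ with $N\log d\ge2A+1$. Then $\rho(u_j,u_{j+N})\asymp1$, so (2), (6) and (7) give $\delta(u_j)\asymp(1+|j|)^{-1/2}$. By (2) again,
$$\delta(\Gamma(t))\asymp(1+|t|)^{-1/2},\qquad|\Gamma(t)-u_{\lfloor t\rfloor}|\lesssim(1+|t|)^{-1/2}.\tag{8}$$
We deduce that
$$|\Gamma(s)-\Gamma(t)|\asymp|\sigma(s)-\sigma(t)|.$$
Indeed, for $|s-t|\ge1$, (6) shows that $(1+|s|)^{-1/2}$ and $(1+|t|)^{-1/2}$ are both $\lesssim|s-t|^{-1/2}|\sigma(s)-\sigma(t)|$. So the claim follows from (7) and (8) once $|s-t|$ exceeds a constant. For bounded $|s-t|$, it follows from (2), (6) and (8).

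Thus $\Gamma\circ\sigma^{-1}$ is a uniformly bi-Lipschitz embedding of $\mathbb R$. By (Q3), $\Gamma$ extends to a uniformly quasiconformal map. Since $\mu$ is Möbius, (U2) follows. ∎

### Proof of Theorem B

By Lemmas 6 and 7, $J(f)$ and $J(Q)$ are cacti. By Lemma 8(a), the non-Jordan component $\Omega$ of $f$ is completely invariant.

Suppose $\Omega$ is attracting or superattracting. We use the classical straightening theorem [CG, Ch. VI]: a rational map with a completely invariant, simply connected attracting component has Julia set equivalent to that of a polynomial. That polynomial Julia set is a cactus. By Proposition 9 and Theorem C, it is equivalent to $J(Q)$.

Otherwise $\Omega$ is a basin at a parabolic point $p$, by Lemma 8(b). The point $p$ is flat. It is not a pinch point, because $\Omega$ is not thin at $p$. In $J(Q)$, every flat point is an iterated preimage of $-\frac12$ by Lemma 8(c), and so is a pinch point. Hence the two sets are not equivalent. ∎

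## 7. Kleinian groups: proof of Theorem A

Suppose $G$ is not quasi-Fuchsian. By Selberg's lemma we may pass to a torsion-free subgroup of finite index. This changes neither $\Lambda$ nor the compactness of $\Sigma=\Omega/G$.

Call a geodesic of $\Omega$ an *axis* if it is invariant under a parabolic element of $G$. We use the classical description of geometrically finite B-groups. See [Ma1], [Ma2, Ch. IX] and [Ab] for (K1) and (K2), and [Fl] for (K3).

* **(K1)** $\Lambda=\partial\Omega$, and $\Sigma$ has finite area. Each puncture has a neighborhood that is the quotient of a round disk in $\Omega$ by a parabolic element. The axes are the lifts of a nonempty finite family of disjoint simple closed geodesics.
* **(K2)** The other components of $\widehat{\mathbb C}\setminus\Lambda$ are quasidisks. They correspond bijectively and equivariantly to the regions into which the axes cut $\Omega$.
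* **(K3)** The Riemann map of $\Omega$ extends continuously to $\partial\mathbb D$. It identifies two distinct points exactly when they are the endpoints of an axis.

We also use a simple observation. A Jordan domain invariant under $z\mapsto z+1$ is bounded by a periodic curve through $\infty$. It therefore contains an upper or a lower half-plane.

**$\Lambda$ is a cactus.** By (K3), the leaves are the axes. The pinch points form a nonempty invariant set, so they are dense. This gives (C1), and (K2) gives (C2).

Normalize the parabolic element of an axis to be $z\mapsto z+1$, so that its pinch point is $\infty$. This element preserves the two adjacent gaps, and hence their two bulbs. These bulbs contain an upper and a lower half-plane. The complement of their union lies in a horizontal strip, which is thin at $\infty$. This proves (C3). It also shows that adjacent gaps have adjacent bulbs, which proves (C4).

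**The compact case.** The lifts of finitely many disjoint simple closed geodesics on a compact surface form a net, so (U1) holds. There are finitely many orbits of bulbs, so (U3) holds.

In the normalization above, an arclength parametrization of an axis satisfies $\gamma(t+\tau)=\gamma(t)+1$ for some $\tau\ne0$. A smooth embedding with this periodicity is bi-Lipschitz, so it extends quasiconformally by (Q3). There are finitely many orbits of axes, so (U2) holds.

Thus $\Lambda$ is a uniform cactus. So is $J(Q)$, by Lemmas 6 and 7 and Proposition 9. They are equivalent by Theorem C.

**The non-compact case.** Normalize the parabolic element of a puncture to be $z\mapsto z+1$. By (K1), $\Omega$ contains a horizontal half-plane that misses all axes. The parabolic element therefore preserves a gap, and hence a bulb $D$. This bulb contains an opposite half-plane.

So $\infty$ is a flat point on $\partial D$. It is not a pinch point, because $\Omega$ is not thin there. Every set equivalent to $\Lambda$ is a cactus with such a point. By Lemma 8(d), none of them is the Julia set of a rational map. ∎

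## References

[Ab] W. Abikoff, *On boundaries of Teichmüller spaces and on Kleinian groups, III*, Acta Math. 134 (1975).

[BN] J. Behrstock and W. Neumann, *Quasi-isometric classification of graph manifold groups*, Duke Math. J. 141 (2008).

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[CG] L. Carleson and T. Gamelin, *Complex Dynamics*, Springer, 1993.

[DH] A. Douady and J. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. d'Orsay, 1984–85.

[Fl] W. Floyd, *Group completions and limit sets of Kleinian groups*, Invent. Math. 57 (1980).

[HL] P. Haïssinsky and Y. Luo, *Quasisymmetric universality, quasi-isometric classification and topological rigidity of Kleinian groups*, arXiv:2608.12287.

[LMM] Y. Luo, M. Mj and S. Mukherjee, *Universality of the Basilica*, arXiv:2601.13553.

[LMMN] M. Lyubich, S. Merenkov, S. Mukherjee and D. Ntalampekos, *David extension of circle homeomorphisms, welding, mating, and removability*, Mem. Amer. Math. Soc. 313 (2025).

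[LN1] Y. Luo and D. Ntalampekos, *Piecewise quasiconformal dynamical systems of the unit circle*, arXiv:2411.14203.

[LN2] Y. Luo and D. Ntalampekos, *Uniformization of Julia sets of geometrically finite rational maps*, arXiv:2610.21945.

[LV] O. Lehto and K. Virtanen, *Quasiconformal Mappings in the Plane*, Springer, 1973.

[LZ] Y. Luo and Y. Zhang, *On quasiconformal non-equivalence of gasket Julia sets and limit sets*, Ergodic Theory Dynam. Systems 45 (2025).

[Ma1] B. Maskit, *On boundaries of Teichmüller spaces and on Kleinian groups, II*, Ann. of Math. 91 (1970).

[Ma2] B. Maskit, *Kleinian Groups*, Springer, 1988.

[Mc] C. McMullen, *The question mark function, welding, and complex dynamics*, Invent. Math. (2026).

[Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[Po] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

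[Tu] P. Tukia, *Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane*, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981).
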